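\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\mst}{\mathrm{mst}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the Frieze--Johansson theorem\\ on edge disjoint spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of $K_n$ an independent uniform $[0,1]$ weight. Frieze and Johansson proved that the expected weight of the cheapest pair of edge disjoint spanning trees tends to an explicit constant $\mu_2=4.1704288\ldots$, and that for $k$ trees the weight is about $k^2$ when $k$ is large. We give a short, self-contained proof of both results, and find the limit for every $k$. The proof compares random graphs that differ by one edge or one vertex. It uses no results on cores, orientability or local limits, and no numerical estimates.
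\end{abstract}

\section{Introduction}
Several optimization problems on the complete graph have an optimal value that converges to a constant when the edge weights are random. The classical example is the minimum spanning tree, whose expected weight tends to $\zeta(3)$ by a theorem of Frieze \cite{F}. A spanning tree is a basis of the cycle matroid. Here we study the cheapest basis of the union of $k$ copies of that matroid.

Let the edges of $K_n$ have independent weights $X_e$, uniform on $[0,1]$. For $n\ge 2k$ the graph $K_n$ contains $k$ edge disjoint spanning trees. Write $\mst_k(K_n)$ for the expectation of the least total weight of such a family, and put $\mu_k=\lim_{n\to\infty}\mst_k(K_n)$. The existence of this limit is part of Theorem \ref{exact}.

Frieze and Johansson \cite{FJ} determined $\mu_2$ and the growth of the weight for large $k$. Their main task is to find the rank of $G_{n,c/n}$ in the union matroid. For this they use the core theorem of Pittel, Spencer and Wormald \cite{PSW}, the orientability threshold of Cain, Sanders and Wormald \cite{CSW}, and a long computer-assisted first moment calculation. Shabanov and Zvonkov \cite{SZ} found the limit in probability for every $k\ge2$. They avoid that calculation by following the $(k+1)$-core along the random graph process, but they rely on \cite{PSW} and on a theorem of Gao, P\'erez-Gim\'enez and Sato \cite{GPS} about the densest subgraph. The rank can also be deduced from Lelarge's formula \cite{L} for the largest $k$-orientable subgraph, which is proved using Gibbs measures and local weak convergence. Recently Peled \cite{P} obtained the same rank formula for the generic rigidity matroid, using spectral theory on Galton--Watson trees.

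Our aim is a proof that needs none of these results. Let $\Po(\lambda)$ denote a Poisson variable with mean $\lambda$, and set
\[
f_i(\lambda)=\sum_{j\ge i}\frac{\lambda^j}{j!},\qquad \pi_i(\lambda)=e^{-\lambda}f_i(\lambda)=\Pr\{\Po(\lambda)\ge i\}.
\]
For $k\geq 2$ let $\lambda_k'$ be the positive root of $\lambda f_k(\lambda)=2kf_{k+1}(\lambda)$, which is unique by Lemma \ref{calc}, and let $c_k'=\lambda_k'/\pi_k(\lambda_k')$.

\begin{theorem}\label{large}
$\displaystyle\lim_{k\to\infty}\mu_k/k^2=1$.
\end{theorem}

\begin{theorem}\label{exact}
For every $k\ge2$ the limit $\mu_k$ exists and, writing $f_i=f_i(\lambda)$,
\begin{align}
\mu_k&=kc_k'-\frac{(c_k')^2}{4}+\int_{\lambda_k'}^\infty
\left(k-\frac{\lambda e^\lambda}{2f_k}+\frac{\lambda f_k}{2e^\lambda}-\frac{kf_{k+1}}{e^\lambda}\right)
\left(\frac{e^\lambda}{f_k}+\frac{\lambda e^\lambda}{f_k}-\frac{\lambda e^\lambda f_{k-1}}{f_k^2}\right)d\lambda\label{long}\\
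&=\frac{(\lambda_k')^2}{4}+\frac{1}{2(k-1)!}\int_{\lambda_k'}^\infty\frac{\lambda^{k+1}}{f_k}\,d\lambda.\label{short}
\end{align}
\end{theorem}

For $k=2$, formula \eqref{long} is the main theorem of \cite{FJ}, where it is evaluated as $4.1704288\ldots$, with $\lambda_2'\approx2.688$ and $c_2'\approx3.59$.

We bound the rank on one side by interpolation, as in Guerra \cite{G} and Franz and Leone \cite{FL}. On the other side we add a vertex, following Aizenman, Sims and Starr \cite{ASS}, after first pinning a few vertices, a device that goes back to Montanari \cite{M}. This combination was used for the rank of sparse random matrices by Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} and by Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}, and we take the plan from them. Our contribution is to apply it directly to unions of forests, where it becomes very short. The effect of a new vertex is bounded by one deterministic inequality, Lemma \ref{vertex}, and the error term in that inequality telescopes.

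Apart from elementary probability and Cayley's formula, we use only textbook matroid theory \cite{O}. Section \ref{sec:phi} describes the function that governs the rank.

\section{The function $\phi$}\label{sec:phi}
Fix $k\ge 2$ and define, for $\lambda\geq0$ and $c>0$,
\begin{equation}\label{phi}
\psi(\lambda)=\E(\Po(\lambda)-k)^+=\lambda\pi_k(\lambda)-k\pi_{k+1}(\lambda),\qquad
\phi(c)=\max_{\lambda\ge0}\left\{\psi(\lambda)-\frac{\lambda^2}{2c}\right\}.
\end{equation}
The maximum exists because $\psi(\lambda)\le\lambda$. To evaluate it, put
\[
\gamma(\lambda)=\frac{\lambda}{\pi_k(\lambda)},\qquad h(\lambda)=\frac{\lambda\pi_k(\lambda)}{2}-k\pi_{k+1}(\lambda).
\]

\begin{lemma}\label{calc}
The function $h$ has a unique positive zero $\lambda_k'$. It is negative on $(0,\lambda_k')$ and positive on $(\lambda_k',\infty)$. The function $\gamma$ maps $[\lambda_k',\infty)$ onto $[c_k',\infty)$ with positive derivative, and
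\[
\phi(c)=0\quad\text{for }c\le c_k',\qquad \phi(\gamma(\lambda))=h(\lambda)\quad\text{for }\lambda\ge\lambda_k'.
\]
\end{lemma}
\begin{proof}
Since $\pi_i'=e^{-\lambda}\lambda^{i-1}/(i-1)!$, we have $\lambda\pi_k'=k\pi_{k+1}'$. Hence $\psi'=\pi_k$ and
\begin{equation}\label{deriv}
2h'=\pi_k^2\gamma'=\pi_k-\lambda\pi_k'=e^{-\lambda}\lambda^k\left(\sum_{j\ge0}\frac{\lambda^j}{(k+j)!}-\frac1{(k-1)!}\right).
\end{equation}
The bracket increases strictly from a negative value to infinity. So $h$ and $\gamma$ first decrease and then increase, turning at the same point. As $h(0)=0$ and both functions tend to infinity, the claims about $h$ and $\gamma$ follow.

The expression maximized in \eqref{phi} vanishes at $\lambda=0$. Its positive stationary points are the solutions of $\gamma(\lambda)=c$, and at such a point it equals $h(\lambda)$. A solution with $h(\lambda)>0$ exists exactly when $c>c_k'$, and it is then unique. This gives the values of $\phi$.
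\end{proof}

\section{Proof of Theorem \ref{large}: Large $k$.}
We deduce this from \eqref{short}. For fixed $a>1$, Chebyshev's inequality shows that $\pi_{k+2}(ak)\to1$ as $k\to\infty$, and hence $\pi_k(ak),\pi_{k+1}(ak)\to1$ too. Thus $h(ak)/k\to a/2-1$, and Lemma \ref{calc} gives $\lambda_k'/k\to2$. The first term of \eqref{short} is therefore $(1+o(1))k^2$. The second term is
\[
\binom{k+1}{2}\int_{\lambda_k'}^\infty\frac{\pi_{k+2}'(\lambda)}{\pi_k(\lambda)}\,d\lambda
\le\binom{k+1}{2}\frac{1-\pi_{k+2}(\lambda_k')}{\pi_k(\lambda_k')}=o(k^2).
\]
This proves Theorem \ref{large}.

\section{Proof of Theorem \ref{exact}: Fixed $k$.}\label{sec:exact}
In any finite multigraph $G$, the edge sets that can be split into $k$ forests are the independent sets of a matroid. This is the matroid union theorem \cite{O}. Let $r(G)$ be the rank of this matroid and let
\[
\nu(G)=|E(G)|-r(G)
\]
be its nullity. Thus $\nu(G)$ is the least number of edges whose deletion leaves a union of $k$ forests.

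\begin{lemma}\label{rank}
For every fixed $c>0$, $\ \displaystyle\lim_{n\to\infty}n^{-1}\E\,\nu(G_{n,c/n})=\phi(c)$.
\end{lemma}

We prove this in Section \ref{sec:rank}. First we derive the theorem from it.

The edges of weight at most $p$ form a copy $G_p$ of $G_{n,p}$. The greedy algorithm finds a cheapest basis $F$, and exactly $k(n-1)-r(G_p)$ edges of $F$ have weight greater than $p$. Integrating over $p$ and putting $p=c/n$ gives, as in \cite{AB,FJ},
\begin{equation}\label{integral}
\mst_k(K_n)=\int_0^nD_n(c)\,dc,\qquad\text{where } D_n(c)=\frac{k(n-1)-\E\,r(G_{n,c/n})}{n}\in[0,k].
\end{equation}
By Lemma \ref{rank}, $D_n(c)\to D(c)=k-c/2+\phi(c)$ for each $c>0$.

To pass to the limit we need a tail bound. As in \cite{SZ}, colour the edges of $G_{n,c/n}$ uniformly at random with $k$ colours and take a spanning forest of each colour class. This shows that $nD_n(c)\le k(\E\,\kappa-1)$, where $\kappa$ is the number of components of $G_{n,a/n}$ and $a=c/k$. All but at most one of these components have at most $n/2$ vertices. Counting their spanning trees, we get for $a\ge10$
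\[
\E\,\kappa-1\le\sum_{1\le s\le n/2}\binom ns s^{s-2}\left(\frac an\right)^{s-1}e^{-as/2}
\le\frac na\sum_{s\ge1}\left(ae^{1-a/2}\right)^s\le6ne^{-a/2}.
\]
So $D_n(c)\le6ke^{-c/(2k)}$ for $10k\le c\le n$. By dominated convergence and Lemma \ref{calc},
\[
\mu_k=\int_0^\infty D(c)\,dc=\int_0^{c_k'}\left(k-\frac c2\right)dc+\int_{\lambda_k'}^\infty\left(k-\frac{\gamma(\lambda)}2+h(\lambda)\right)\gamma'(\lambda)\,d\lambda.
\]
This is \eqref{long}, because $\gamma=\lambda e^\lambda/f_k$ and $f_k'=f_{k-1}$.

To obtain \eqref{short} we integrate by parts. The function $D$ is continuous and decays exponentially. Its derivative is $-1/2$ on $(0,c_k')$, and by \eqref{deriv} it is $-(1-\pi_k(\lambda)^2)/2$ at $c=\gamma(\lambda)>c_k'$. Therefore
\[
\mu_k=-\int_0^\infty cD'(c)\,dc=\frac{(c_k')^2}{4}+\frac12\int_{\lambda_k'}^\infty(1-\pi_k^2)\gamma\gamma'\,d\lambda.
\]
Using \eqref{deriv} again,
\[
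(1-\pi_k^2)\gamma\gamma'=\gamma\gamma'-\lambda+\frac{\lambda^2\pi_k'}{\pi_k}=\frac12(\gamma^2-\lambda^2)'+\frac{\lambda^{k+1}}{(k-1)!\,f_k}.
\]
Since $\gamma^2-\lambda^2\to0$ as $\lambda\to\infty$, formula \eqref{short} follows.

\section{Proof of Lemma \ref{rank}.}\label{sec:rank}
The idea is as follows. Suppose that a fraction $x$ of the vertices are tied together, in the sense that a new edge between two of them would raise the nullity. A new vertex then raises the nullity by about $\psi(cx)$ on average. To keep the average degree equal to $c$ we must give up about $c/2$ old edges, which lowers the nullity by about $cx^2/2$ or more. The net gain is at most $\phi(c)$, whatever $x$ may be. So we never have to find $x$, or show that it is concentrated.

\subsection{Tied vertices.}
Loops and parallel edges are allowed from now on, and $G+uv$ denotes $G$ with a new edge $uv$. Say that $u$ and $v$ are \emph{tied} in $G$, and write $u\sim v$, if $r(G+uv)=r(G)$. Thus
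\begin{equation}\label{edge}
\nu(G+uv)-\nu(G)=\mathbf 1_{\{u\sim v\}}.
\end{equation}

\begin{lemma}\label{ties}\leavevmode
\begin{enumerate}
\item[(a)] Adding an edge destroys no ties. Adding an edge between tied vertices creates none.
\item[(b)] Two vertices joined by $k$ parallel edges are tied, and $\sim$ is an equivalence relation.
\item[(c)] Joining a new vertex to $G$ by $d$ edges raises the nullity by at most $(d-k)^+$. If $d\le k$, the ties among the old vertices do not change.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) says that matroid closure is monotone and idempotent.

For (b), note that $k$ edge disjoint trees with a common vertex set $U$ have rank $k(|U|-1)$, the largest possible on $U$. So they tie all of $U$. The case $|U|=2$ is the first claim. The relation $\sim$ is clearly reflexive and symmetric. If $u,v,w$ are distinct and $u\sim v\sim w$, add $k$ copies of each of $uv$ and $vw$. Now $u\sim w$, and by (a) this was already true before the addition.

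For (c), we can add $\min\{d,k\}$ of the new edges to distinct forests as pendant edges. In particular the nullity is unchanged if $d\le k$. Applying this to both $G$ and $G+uv$, and using \eqref{edge}, gives the last claim.
\end{proof}

The classes of $\sim$ are the $k$-deeply connected components of \cite{SZ}. We keep track of just one class, that of an extra vertex $0$ called the \emph{root}. For a multigraph $G$ on $\{0\}\cup[n]$ let
\[
R(G)=\{v\in[n]:v\sim0\},\qquad \rho(G)=|R(G)|/n.
\]
By Lemma \ref{ties}(b), any two vertices of $R(G)$ are tied. To \emph{pin} a vertex $v$ is to add $k$ parallel edges $0v$. We write $G^S$ for the result of pinning every vertex of $S\subseteq[n]$.

\begin{lemma}\label{vertex}
Let $G$ be a multigraph on $\{0\}\cup[n]$. Let $H$ be obtained by adding a new vertex $w$ and edges $wv_1,\dots,wv_d$, where $v_1,\dots,v_d\in[n]$ need not be distinct. Put $S_i=\{v_j:j\ne i\}$ and
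\[
Z=|\{i:v_i\in R(G)\}|,\qquad Y=|\{i:v_i\in R(G^{S_i})\setminus R(G)\}|.
\]
Then $\nu(H)-\nu(G)\le(Z-k)^++Y$.
\end{lemma}
\begin{proof}
First add $w$ with its $Z$ edges to $R(G)$. By Lemma \ref{ties}(c) this raises the nullity by at most $(Z-k)^+$. Then add the other edges one at a time. It is enough to show that if $wv_i$ raises the nullity, then $v_i\in R(G^{S_i})$.

If it does, then $v_i\sim w$ in $H-wv_i$, by \eqref{edge} and Lemma \ref{ties}(a). Let $K$ consist of $G^{S_i}$, the vertex $w$, and $k$ parallel edges $0w$. In $K$ we have $w\sim0\sim v_j$ for every $j\ne i$. So adding the edges $wv_j$, $j\ne i$, to $K$ creates no ties, and it produces a multigraph containing $H-wv_i$. Hence $v_i\sim w\sim0$ in $K$. By Lemma \ref{ties}(c), $v_i\sim0$ in $G^{S_i}$.
\end{proof}

\subsection{A Poisson model.}
Let $\Gamma_{n,q}$ be the multigraph on $\{0\}\cup[n]$ in which each ordered pair $(u,v)\in[n]^2$ independently contributes $\Po(q/2)$ edges $uv$. The root is isolated. Equivalently, there are $\Po(qn^2/2)$ edges, whose ends are independent and uniform in $[n]$.

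Two distinct vertices of $[n]$ are joined by $\Po(q)$ edges. For $q\le1$, this number can be coupled with a Bernoulli variable of mean $q$ so that the expected absolute difference is $2(q-1+e^{-q})\le q^2$. The expected number of loops is $nq/2$. Since one edge changes $\nu$ by at most one,
\[
\E\,\nu(G_{n,c/n})=\E\,\nu(\Gamma_{n,c/n})+O(1)
\]
for fixed $c$. So it suffices to prove Lemma \ref{rank} for $\Gamma_{n,c/n}$.

\subsection{Proof of Lemma \ref{rank}: Lower bound.}
Fix $\lambda\ge0$. For $0\le t\le1$, form $H_t$ from $\Gamma_{n,tc/n}$ by adding $\Po((1-t)\lambda)$ edges $0v$, independently for each $v\in[n]$. Then $H_1=\Gamma_{n,c/n}$. The multigraph $H_0$ is a star with multiple edges, so $\E\,\nu(H_0)=n\psi(\lambda)$.

If $g$ has bounded increments and $N=\Po(\theta)$, then $\frac{d}{d\theta}\E\,g(N)=\E[g(N+1)-g(N)]$. Apply this to each edge multiplicity and use \eqref{edge}. With $\rho=\rho(H_t)$, we get
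\[
\frac{d}{dt}\E\,\nu(H_t)=\frac{c}{2n}\sum_{u,v\in[n]}\Pr\{u\sim v\}-\lambda\sum_{v\in[n]}\Pr\{v\sim0\}
\ge n\,\E\left[\frac{c\rho^2}{2}-\lambda\rho\right]\ge-\frac{n\lambda^2}{2c}.
\]
Integrating over $t$ and maximizing over $\lambda$ gives $\E\,\nu(\Gamma_{n,c/n})\ge n\phi(c)$.

\subsection{Proof of Lemma \ref{rank}: Upper bound.}
Fix an integer $L\ge1$. For $n\ge L$ and $1\le s\le L$ let
\[
a_{n,s}=\E\,\nu\big(\Gamma_{n,c/n}^{[s]}\big),\qquad a_n=\frac1L\sum_{s=1}^La_{n,s}.
\]
Pinning cannot lower the nullity, so $\E\,\nu(\Gamma_{n,c/n})\le a_n$. We will show that
\begin{equation}\label{step}
a_{n+1}-a_n\le\phi(c)+\frac{c}{2(n+1)}+\frac{c^2}{L}.
\end{equation}
Summing over $n$ then gives $\limsup_n n^{-1}\E\,\nu(\Gamma_{n,c/n})\le\phi(c)+c^2/L$. As $L$ is arbitrary, this will complete the proof.

Put $q=c/(n+1)$ and $b=nq<c$. We build both of the multigraphs to be compared from $G=\Gamma_{n,q}^{[s]}$. Write $\rho=\rho(G)$.

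\medskip\noindent{\bf Adding edges:}
Since $(c/n-q)n^2/2=b/2$, we obtain $\Gamma_{n,c/n}^{[s]}$ by adding $\Po(b/2)$ uniformly random edges to $G$. Each one with both ends in $R(G)$ raises the nullity, so
\begin{equation}\label{addedges}
a_{n,s}\ge\E\,\nu(G)+\E\left[\frac{b\rho^2}{2}\right].
\end{equation}

\medskip\noindent{\bf Adding a vertex:}
We obtain $\Gamma_{n+1,q}^{[s]}$ by adding to $G$ a vertex with $\Po(q/2)$ loops and with $d=\Po(b)$ edges to independent uniform vertices $v_1,\dots,v_d\in[n]$. Let $Z$ and $Y=Y_s$ be as in Lemma \ref{vertex}. Given $G$, the variable $Z$ is Poisson with mean $b\rho$, so
\begin{equation}\label{addvertex}
a_{n+1,s}\le\E\,\nu(G)+\E\,\psi(b\rho)+\frac q2+\E\,Y_s.
\end{equation}
Because $b<c$, we always have $\psi(b\rho)-b\rho^2/2\le\psi(b\rho)-(b\rho)^2/(2c)\le\phi(c)$. Subtracting \eqref{addedges} from \eqref{addvertex} therefore gives
\begin{equation}\label{onestep}
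a_{n+1,s}-a_{n,s}\le\phi(c)+\frac q2+\E\,Y_s.
\end{equation}

\medskip\noindent{\bf Averaging the error:}
Let $x_j=\E\,\rho(\Gamma_{n,q}^{[j]})$ for $1\le j\le n$, and $x_j=1$ for $j>n$. This is a nondecreasing sequence in $[0,1]$. Condition on $d\ge1$. The vertex $v_i$ is uniform and independent of $(G,S_i)$, and $R(G)\subseteq R(G^{S_i})$. So the probability that $i$ is counted by $Y_s$ is $\E\,\rho(G^{S_i})-x_s$.

Now $G^{S_i}$ is $\Gamma_{n,q}$ with the set $[s]\cup S_i$ pinned; pinning a vertex twice has no further effect on ties, by Lemma \ref{ties}(a). This set is independent of $\Gamma_{n,q}$ and has at most $s+d-1$ elements. By symmetry, $\E\,\rho(G^{S_i})\le x_{s+d-1}$. Hence
\[
\sum_{s=1}^L\E[Y_s\mid d]\le d\sum_{s=1}^L(x_{s+d-1}-x_s)\le d(d-1),
\]
because each increment $x_{j+1}-x_j$ occurs at most $d-1$ times in the middle sum. The final bound also holds when $d=0$. Thus $\sum_{s=1}^L\E\,Y_s\le\E[d(d-1)]=b^2\le c^2$.

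Averaging \eqref{onestep} over $s$ now gives \eqref{step}. This proves Lemma \ref{rank}, and with it Theorems \ref{large} and \ref{exact}.

\section{Final Remarks}
The proof also covers $k=1$. In that case the bracket in \eqref{deriv} is positive for all $\lambda>0$, so we take $\lambda_1'=0$ and $c_1'=1$. Formula \eqref{short} then becomes Frieze's constant. The first two cases are
\[
\mu_1=\frac12\int_0^\infty\frac{\lambda^2\,d\lambda}{e^\lambda-1}=\zeta(3),\qquad
\mu_2=\frac{(\lambda_2')^2}{4}+\frac12\int_{\lambda_2'}^\infty\frac{\lambda^3\,d\lambda}{e^\lambda-1-\lambda}.
\]
Frieze and Johansson asked for a simpler expression for $\mu_2$, and this gives one.

Our argument determines the rank only up to $o(n)$, which is all that the theorems require. It does not recover the finer structural results of \cite{CSW,GPS,SZ}. Can pinning also give a short proof that, with high probability, $G_{n,c/n}$ has nullity exactly zero when $k\ge2$ and $c<c_k'$?

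\end{document}
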